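# A SHORT PROOF OF THE MINIMAX RATES FOR COMPOSITE FUNCTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $g=f\circ G$ is observed in Gaussian white noise, where $f:\mathbb R\to\mathbb R$ and $G:\mathbb R^d\to\mathbb R$ are unknown and have Hölder smoothness $\gamma$ and $\beta$. Juditsky, Lepski and Tsybakov obtained a lower bound for the sup-norm minimax risk for all $\gamma,\beta>0$. They also obtained an upper bound for $\gamma,\beta\le2$, which matches it except for a factor $\ln\ln(1/\varepsilon)$ in one zone. We give a short self-contained proof of both bounds, and the extra factor disappears. The estimator is the min–max of a symmetric array of linear estimators indexed by pairs of directions. It involves no thresholds. Its analysis comes down to one Taylor expansion and the summation of geometric series.

## 1. Introduction

Consider the Gaussian white noise model

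$$X_\varepsilon(dt)=g(t)\,dt+\varepsilon W(dt),\qquad t\in\mathcal D. \tag{1}$$

Here $d\ge1$, $\mathcal D\supset[-1,1]^d$ is a bounded open box in $\mathbb R^d$, $W$ is a standard Brownian sheet, and the noise level $\varepsilon\in(0,1)$ is known. We write $\mathbb P_g$ and $\mathbb E_g$ for probability and expectation under (1). The risk of an estimator $\tilde g$ is $\mathbb E_g\|\tilde g-g\|_\infty^p$, where $p>0$ and $\|\cdot\|_\infty$ is the sup-norm on $[-1,1]^d$. We are interested in the minimax risk, as $\varepsilon\to0$, when $g$ is a composition of two Hölder functions of known smoothness.

This problem was posed and solved, up to an iterated logarithm, by Juditsky, Lepski and Tsybakov [10]. Other work on composite functions [1, 8, 12] concerns $L_2$-type losses, for which the rates are in general different. For the sup-norm we know of no proof other than that of [10].

The difficult part of [10] is the upper bound. It uses signed weights built on multistep pavements, with separate constructions for two zones, one of them involving doubly exponential sequences. It also needs an approximation theorem for convolutions of two such weights, and a selection rule with calibrated thresholds. We replace these by a dyadic sum of averages over discs and a one-line min–max inequality. The resulting estimator differs from that of [10]. It satisfies the same risk bounds over the same range of parameters, without the iterated logarithm. The proofs use no result from the papers cited.

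## 2. Global estimation via a min–max rule

Suppose that we have a family of estimators indexed by *pairs* of structural parameters, and that an estimator is accurate as soon as *one* of its two indices is correct. Then there is no need to find the correct index.

**Lemma 1.** *Let $\Theta$ be a finite set and let $Y_{\theta,\theta'}=Y_{\theta',\theta}$, $\theta,\theta'\in\Theta$, be real numbers. For every $T\in\mathbb R$ and $\theta_0\in\Theta$,*

$$\Big|\min_\theta\max_{\theta'}Y_{\theta,\theta'}-T\Big|\le\max_{\theta'}|Y_{\theta_0,\theta'}-T|.$$

*Proof.* We have $\min_\theta Y_{\theta,\theta_0}\le\min_\theta\max_{\theta'}Y_{\theta,\theta'}\le\max_{\theta'}Y_{\theta_0,\theta'}$. By symmetry, both outer terms are entries of the row $\theta_0$. $\square$

This device comes from Juditsky and Nemirovski [11], who aggregate pairwise affine estimators in this way to estimate a linear functional on a union of convex sets; see also Cai and Low [3].

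To produce a suitable array from even probability measures $\mu_\theta$, we use the identity

$$\delta-(\mu_\theta+\mu_{\theta'}-\mu_\theta*\mu_{\theta'})=(\delta-\mu_\theta)*(\delta-\mu_{\theta'}), \tag{2}$$

where $\delta$ is the unit mass at $0$. The right-hand side nearly annihilates a function whenever either factor does. The combination in parentheses on the left is the Boolean sum of approximation theory [7]. The use of convolved kernels and their commutativity for structural adaptation is due to Goldenshluger and Lepski [5, 6] and to [10].

## 3. Smooth composite functions

We use the classes of [10]. The Euclidean norm is denoted by $\|\cdot\|$.

**Definition 1.** Let $\tau,L>0$ and let $\ell$ be the largest integer strictly smaller than $\tau$. A function $F:\mathbb R^n\to\mathbb R$ belongs to $\mathbb H_n(\tau,L)$ if it has partial derivatives up to order $\ell$ and

$$\sum_{|k|\le\ell}\sup_{\mathbb R^n}|\partial^kF|\le L,\qquad \Big|F(y)-\sum_{|k|\le\ell}\frac{\partial^kF(x)}{k!}(y-x)^k\Big|\le L\|y-x\|^\tau\quad\forall x,y\in\mathbb R^n.$$

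For $\mathcal A=(\gamma,\beta)$ and $\mathcal L=(L_1,L_2)$, put

$$\mathbb H(\mathcal A,\mathcal L)=\{f\circ G:\ f\in\mathbb H_1(\gamma,L_1),\ G\in\mathbb H_d(\beta,L_2)\}.$$

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\mathcal A,\mathcal L,d$ and, in risk bounds, on $p$.

Let $\gamma,\beta\le2$. We adopt the convention that **$f'\equiv0$ if $\gamma\le1$, and $\nabla G\equiv0$ if $\beta\le1$**. Then in all cases

$$|f(b)-f(a)-f'(a)(b-a)|\le L_1|b-a|^\gamma,\qquad |f'|\le L_1, \tag{3}$$

$$|G(t)-G(x)-\nabla G(x)^T(t-x)|\le L_2\|t-x\|^\beta,\qquad\|\nabla G\|\le L_2. \tag{4}$$

Using (3) for both $(a,b)$ and $(b,a)$ gives

$$|f'(b)-f'(a)|\le2L_1|b-a|^{\gamma-1}\qquad\text{if }\gamma>1. \tag{5}$$

Set $\alpha=\min\{\beta,\gamma(\beta\wedge1)\}$. For $\|w\|\le1$, (4) gives $|G(x+w)-G(x)|\le2L_2\|w\|^{\beta\wedge1}$. Hence, by (3) and (4),

$$g(x+w)=g(x)+f'(G(x))\nabla G(x)^Tw+O(\|w\|^\alpha),\qquad \|w\|\le 1. \tag{6}$$

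## 4. Main results

### 4.1. Lower bound

Define

$$s=\max\Big\{\frac d\beta,\ \frac1{\gamma(\beta\wedge1)}+\frac{d-1}{\gamma\beta}\Big\},\qquad \phi_\varepsilon(\gamma,\beta)=\big(\varepsilon\sqrt{\ln(1/\varepsilon)}\big)^{2/(2+s)}. \tag{7}$$

Comparing the two terms of the maximum, we find

$$s=\begin{cases}1/\gamma+(d-1)/(\gamma\beta),&\beta>1,\ \beta\ge d(\gamma-1)+1,\\ d/\beta,&\gamma>1,\ \beta<d(\gamma-1)+1,\\ d/(\gamma\beta),&\gamma,\beta\le1.\end{cases}$$

Thus $\phi_\varepsilon$ is the rate given in formula (5) of [10]. From now on we write $\lambda=\phi_\varepsilon(\gamma,\beta)$, so that

$$\lambda^{2+s}=\varepsilon^2\ln(1/\varepsilon). \tag{8}$$

**Theorem 1.** *For all $\gamma,\beta,L_1,L_2,p>0$,*

$$\liminf_{\varepsilon\to0}\ \inf_{\tilde g}\ \sup_{g\in\mathbb H(\mathcal A,\mathcal L)}\mathbb E_g\big[(\phi_\varepsilon^{-1}(\gamma,\beta)\|\tilde g-g\|_\infty)^p\big]>0,$$

*the infimum being over all estimators.*

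### 4.2. Outline of the method

We divide $(0,2]^2$ into three zones:

$$\mathcal Z_0=\{\beta\le1\text{ or }\beta\le\gamma\},\qquad\mathcal Z_1=\{\gamma\le1<\beta\},\qquad\mathcal Z_2=\{1<\gamma<\beta\}.$$

In $\mathcal Z_0$ an ordinary kernel estimator is optimal. In $\mathcal Z_1$ we reduce its variance by a further averaging over a disc orthogonal to $\nabla G(x)$, along which $g$ varies little.

In $\mathcal Z_2$ a single such averaging has too large a bias, because of the curvature of the level sets of $G$. We therefore write the kernel as a telescoping sum of dyadic differences, and average each difference over a disc of its own radius. A dyadic difference annihilates affine functions, and this removes the main curvature term.

The direction of $\nabla G(x)$ is unknown, and it is handled by (2) and Lemma 1.

The critical scales, and the mixed remainder term in Lemma 3 below, were identified in [10], whose weights also rely on telescoping cancellations. Freezing $f'(G)$ inside a dyadic block is the idea of Bony's paralinearization [2]. Directional smoothing scale by scale is familiar from curvelets [4].

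### 4.3. Upper bound

**Theorem 2.** *Let $\mathcal A=(\gamma,\beta)\in(0,2]^2$. The estimator $\hat g_\varepsilon$ defined in (9) below satisfies, for all $L_1,L_2,p>0$,*

$$\limsup_{\varepsilon\to0}\ \sup_{g\in\mathbb H(\mathcal A,\mathcal L)}\mathbb E_g\big[(\phi_\varepsilon^{-1}(\gamma,\beta)\|\hat g_\varepsilon-g\|_\infty)^p\big]<\infty.$$

Hence $\phi_\varepsilon(\gamma,\beta)$ is the minimax rate on the whole square $(0,2]^2$.

**Remarks.** 1. In the zone $\{1<\gamma\le\beta\le2,\ \beta\ge d(\gamma-1)+1\}$, the upper bound of [10] has an additional factor $\ln\ln(1/\varepsilon)$, which its authors expected to be removable. That factor is the $L_1$-norm of their weight, and it enters when two complete weights are convolved. Here two directions interact only within one scale and only through probability measures, so no such loss occurs.

2. The estimator depends on neither $\mathcal L$ nor $p$. As in [10], it depends on $\mathcal A$, and no upper bound is claimed outside $(0,2]^2$.

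## 5. The estimator and the basic approximation result

### 5.1. Estimation procedure

From now on $\varepsilon$ is small enough; in particular, $\lambda<1$. Put $h=\lambda^{1/(\alpha\wedge1)}$. Let $\Gamma\subset[-1,1]^d$ be an $h$-net of the cube and $\Theta$ an $h$-net of the unit sphere of $\mathbb R^d$, each with at most $Ch^{-d}$ points. Let $\pi(x)$ be the point of $\Gamma$ nearest to $x$, with ties broken in a fixed order.

With the weights $K_{\theta,\theta'}$ of Section 6.2, set

$$Y_{\theta,\theta'}(x)=\int_{\mathcal D}K_{\theta,\theta'}(t-x)\,X_\varepsilon(dt),\qquad \hat g_\varepsilon(x)=\min_{\theta\in\Theta}\max_{\theta'\in\Theta}Y_{\theta,\theta'}(\pi(x)). \tag{9}$$

By construction, the weights are even, satisfy $K_{\theta,\theta'}=K_{\theta',\theta}$, and vanish outside a ball centered at $0$ whose radius tends to $0$ with $\varepsilon$. In particular, $\mathbb E_gY_{\theta,\theta'}(x)=[K_{\theta,\theta'}*g](x)$ for $x\in[-1,1]^d$.

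### 5.2. Approximation result

**Proposition 1.** *Let $\mathcal A\in(0,2]^2$.*

(i) *For all $\theta,\theta'\in\Theta$ we have $\|K_{\theta,\theta'}\|_2\le C\lambda^{-s/2}$.*

(ii) *For every $g\in\mathbb H(\mathcal A,\mathcal L)$ and every $x$, there is $\theta_x\in\Theta$ such that*

$$\max_{\theta'\in\Theta}\big|[K_{\theta_x,\theta'}*g](x)-g(x)\big|\le C\lambda.$$

## 6. The weights and their properties

### 6.1. Building blocks

Let $k_u$ be the uniform probability density on the ball of radius $u$ centered at $0$. Let $\mu_{\theta,v}$ be the uniform probability measure on the disc $\{z:z\perp\theta,\ \|z\|\le v\}$; for $d=1$ this is $\delta$.

Let $0<u\le v\le1$, and let $D$ be either $k_u$ or $k_u-k_{2u}$. In both cases $D$ is even, vanishes outside the ball of radius $2u$, and satisfies $|D|\le Cu^{-d}$ and $\|D\|_1\le2$. Define

$$B_{\theta,\theta'}[D,v]=D*(\mu_{\theta,v}+\mu_{\theta',v}-\mu_{\theta,v}*\mu_{\theta',v}).$$

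**Lemma 2.** *For all unit vectors $\theta,\theta'$ we have $\|B_{\theta,\theta'}[D,v]\|_2\le C(uv^{d-1})^{-1/2}$.*

**Lemma 3.** *Let $0<\gamma\le2$, $1<\beta\le2$ and $g=f\circ G\in\mathbb H(\mathcal A,\mathcal L)$. If $\gamma>1$, assume that $D=k_u-k_{2u}$. Let the point $x$ and the unit vector $\theta$ satisfy*

$$\big\|\nabla G(x)-\|\nabla G(x)\|\,\theta\big\|\le L_2v. \tag{10}$$

*Then, for every unit vector $\theta'$,*

$$\big|[(B_{\theta,\theta'}[D,v]-D)*g](x)\big|\le C\omega,\qquad \omega=\begin{cases}v^{\gamma\beta},&\gamma\le1,\\ v^{\gamma\beta}+u^{\gamma-1}v^\beta+u^\beta,&\gamma>1.\end{cases}$$

### 6.2. Weight systems

Put $u_0=\lambda^{1/\alpha}$ and $v_0=\lambda^{1/(\gamma\beta)}$. Note that $\alpha=\gamma$ in $\mathcal Z_1\cup\mathcal Z_2$.

*Zone $\mathcal Z_0$.* Take $K_{\theta,\theta'}=k_{u_0}$.

*Zone $\mathcal Z_1$.* Take $K_{\theta,\theta'}=B_{\theta,\theta'}[k_{u_0},v_0]$. Here $u_0\le v_0$, since $\beta>1$.

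*Zone $\mathcal Z_2$.* Fix a number $\kappa=\kappa(\gamma,\beta,d)$ such that

$$\frac{\gamma-1}\beta<\kappa<\frac{\gamma-1}{\beta-\gamma},\qquad\kappa(d-1)\ne1. \tag{11}$$

Set $u_j=2^ju_0$, $v_j=2^{-\kappa j}v_0$ and $D_j=k_{u_j}-k_{u_{j+1}}$. Let $J\ge0$ be the largest integer with $u_J\le\lambda^{1/\beta}$. Take

$$K_{\theta,\theta'}=k_{u_J}+\sum_{j=0}^{J-1}B_{\theta,\theta'}[D_j,v_j]. \tag{12}$$

Since $2^{-J}\ge\lambda^{(\beta-\gamma)/(\gamma\beta)}$, the upper bound on $\kappa$ gives $v_J\ge\lambda^{(\gamma-1)/(\gamma\beta)}v_0=\lambda^{1/\beta}$. Thus

$$\tfrac12\lambda^{1/\beta}<u_J\le\lambda^{1/\beta}\le v_J. \tag{13}$$

In particular, $u_0\le u_j\le v_j\le1$ for all $j\le J$, so the blocks in (12) are of the kind considered in Section 6.1.

## 7. Proofs

### 7.1. Proof of Theorem 1

As in [10], we perturb $G$ so as to displace a narrow ridge of $g$. One family of perturbations will serve for all zones. The testing step is the classical second moment argument for a mixture; see [9].

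*1°. Scaling.* Let $\tau$ and $\ell$ be as in Definition 1. Suppose that $F:\mathbb R^n\to\mathbb R$ is smooth and that its derivatives of orders $0,\dots,\ell+1$ are bounded by $M$. Then

$$\rho^\tau F\big((\cdot-x)/\rho\big)\in\mathbb H_n\big(\tau,C(\tau,n)M\big)\qquad\text{for }0<\rho\le1,\ x\in\mathbb R^n. \tag{14}$$

Indeed, the Taylor remainder of $F$ at an increment $w$ is at most a constant times $M\min(\|w\|^\ell,\|w\|^{\ell+1})\le M\|w\|^\tau$. The rescaling preserves the bound by $\|w\|^\tau$ and does not increase the derivatives of order at most $\ell$.

*2°. The hypotheses.* Fix a smooth $\psi:\mathbb R\to[0,1]$ with $\psi(0)=1$ that vanishes outside $(-1,1)$, and put $\Psi(t)=\prod_{i=1}^d\psi(t_i)$. Fix a smooth compactly supported $\chi$ with $\chi(y)=y$ on $[-3,3]$.

We speak of *case A* if $s=d/\beta$, and of *case B* otherwise. Set $u=\lambda$ in case A and $u=\lambda^{1/\gamma}$ in case B. In both cases put

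$$v=u^{1/\beta},\qquad r=u\vee v,\qquad m=\lfloor1/(4r)\rfloor,\qquad y_k=4kr,\qquad x_k=(y_k,0,\dots,0),$$

where $k=1,\dots,m$ and $\lfloor\cdot\rfloor$ is the integer part. The cubes $Q_k=x_k+[-v,v]^d$ are disjoint, and their centers lie in $[-1,1]^d$. Since $r$ is a fixed positive power of $\lambda$, we have $m\ge\varepsilon^{-c}$ for small $\varepsilon$, with $c=c(\gamma,\beta,d)>0$.

For constants $a,b>0$ define

$$G_0(t)=a\chi(t_1),\qquad G_k(t)=a\big[\chi(t_1)+v^\beta\Psi_k(t)\big],\qquad\Psi_k(t)=\Psi\big((t-x_k)/v\big),$$

$$f(y)=b\chi(y/a)\ \text{ in case A},\qquad f(y)=bu^\gamma\sum_{i=1}^m\psi\Big(\frac{y/a-y_i}u\Big)\ \text{ in case B}.$$

The terms of the last sum have disjoint supports. By (14), we can choose first $a$ and then $b$, small and independent of $\varepsilon$, so that $g_k=f\circ G_k\in\mathbb H(\mathcal A,\mathcal L)$ for $k=0,\dots,m$. We also require $2^{d+1}b^2<c$.

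The difference $\eta_k=g_k-g_0$ vanishes outside $Q_k$. We claim that

$$|\eta_k(x_k)|=b\lambda,\qquad\|\eta_k\|_2^2\le2^{d+1}b^2\lambda^{2+s}. \tag{15}$$

On $Q_k$ we have $G_0/a=t_1$ and $G_k/a=t_1+u\Psi_k$. Both values lie in $[-3,3]$ and within $2r$ of $y_k$.

In case A, therefore, $\eta_k=b\lambda\Psi_k$. Since $Q_k$ has volume $2^d\lambda^{s}$, (15) follows.

In case B only the term $i=k$ of $f$ contributes, and on $Q_k$

$$\eta_k(t)=b\lambda\Big[\psi\Big(\frac{t_1-y_k}u+\Psi_k(t)\Big)-\psi\Big(\frac{t_1-y_k}u\Big)\Big].$$

Thus $\eta_k(x_k)=-b\lambda$ and $|\eta_k|\le b\lambda$. Moreover, $\eta_k(t)=0$ unless $|t_1-y_k|\le2u$. The support of $\eta_k$ therefore has volume at most $2^{d+1}(u\wedge v)v^{d-1}$. This equals $2^{d+1}\lambda^s$, because $u\wedge v=\lambda^{1/(\gamma(\beta\wedge1))}$ and $v=\lambda^{1/(\gamma\beta)}$. So (15) holds in this case too.

*3°. Testing.* For small $\varepsilon$ the cubes $Q_k$ lie in $\mathcal D$. Under $\mathbb P_{g_0}$ the likelihood ratios

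$$Z_k=\frac{d\mathbb P_{g_k}}{d\mathbb P_{g_0}}=\exp\Big(\frac1\varepsilon\int\eta_k\,dW-\frac{\|\eta_k\|_2^2}{2\varepsilon^2}\Big)$$

are independent, with mean $1$ and second moment $\exp(\|\eta_k\|_2^2/\varepsilon^2)$. By (8) and (15), their average $Z$ satisfies

$$\operatorname{Var}Z\le m^{-1}\varepsilon^{-2^{d+1}b^2}\to0.$$

Given an estimator $\tilde g$, let $E=\{\|\tilde g-g_0\|_\infty<b\lambda/2\}$. Then

$$\mathbb P_{g_0}(E^c)+\frac1m\sum_{k=1}^m\mathbb P_{g_k}(E)=1+\mathbb E_{g_0}[(Z-1)\mathbb I_E]\ge1-\sqrt{\operatorname{Var}Z}.$$

On $E$ we have $\|\tilde g-g_k\|_\infty>b\lambda/2$ for every $k\ge1$, by (15). Hence

$$\max_{0\le k\le m}\mathbb P_{g_k}\big(\|\tilde g-g_k\|_\infty\ge b\lambda/2\big)\ge\tfrac12-o(1),$$

uniformly in $\tilde g$. Markov's inequality completes the proof. $\square$

### 7.2. Proof of Theorem 2

For $x\in\Gamma$ and $\theta,\theta'\in\Theta$ write

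$$Y_{\theta,\theta'}(x)=[K_{\theta,\theta'}*g](x)+\xi_{\theta,\theta'}(x),$$

and let $\xi^*$ be the maximum of all the $|\xi_{\theta,\theta'}(x)|$. Lemma 1, with $T=g(x)$ and $\theta_0=\theta_x$, and Proposition 1(ii) give $|\hat g_\varepsilon(x)-g(x)|\le C\lambda+\xi^*$ on $\Gamma$. By (6), $|g(x)-g(\pi(x))|\le Ch^{\alpha\wedge1}=C\lambda$ on the cube. Therefore

$$\|\hat g_\varepsilon-g\|_\infty\le C\lambda+\xi^*.$$

The maximum $\xi^*$ involves $N\le Ch^{-3d}\le\varepsilon^{-C}$ centered Gaussian variables. By Proposition 1(i), their standard deviations are at most $\sigma=C\varepsilon\lambda^{-s/2}$. Take $q=\max\{2,p,\ln N\}$. The $L_q$-norm of a standard Gaussian variable is at most $\sqrt q$. Bounding the maximum of the $q$th powers by their sum, we obtain

$$\big(\mathbb E_g(\xi^*)^p\big)^{1/p}\le N^{1/q}\sigma\sqrt q\le C\varepsilon\sqrt{\ln(1/\varepsilon)}\,\lambda^{-s/2}=C\lambda,$$

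where the last step is (8). $\square$

## APPENDIX: PROOFS OF AUXILIARY RESULTS

### A.1. Proof of Lemma 2

A ball of radius $2u$ has $\mu_{\theta,v}$-measure at most $(2u/v)^{d-1}$. Hence

$$|D*\mu_{\theta,v}|\le Cu^{-d}(u/v)^{d-1}=C(uv^{d-1})^{-1}.$$

Since $\|D*\mu_{\theta,v}\|_1\le2$, it follows that $\|D*\mu_{\theta,v}\|_2^2\le C(uv^{d-1})^{-1}$. The same holds for $\theta'$, and a further convolution with a probability measure cannot increase the $L_2$-norm. $\square$

### A.2. Proof of Lemma 3

Put $H=D*g$. By (2),

$$[(D-B_{\theta,\theta'}[D,v])*g](x)=\iint\Big\{\big[H(x+z'+z)-H(x+z')\big]-\big[H(x+z)-H(x)\big]\Big\}\,\mu_{\theta,v}(dz)\,\mu_{\theta',v}(dz').$$

It is therefore enough to show that

$$|H(y+z)-H(y)|\le C\omega\qquad\text{whenever }\|y-x\|\le v,\ \ z\perp\theta,\ \ \|z\|\le v. \tag{16}$$

Fix such $y$ and $z$, and put $\Delta(t)=G(t+z)-G(t)$. We have

$$H(y+z)-H(y)=\int D(t-y)\,[g(t+z)-g(t)]\,dt,$$

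and only points with $\|t-y\|\le2u$ contribute. For these, both $t$ and $t+z$ are within $4v$ of $x$. By (10), $|\nabla G(x)^Tz|\le L_2v^2\le L_2v^\beta$. Expanding $G$ at $x$ by (4), we get $|\Delta(t)|\le Cv^\beta$. Then (3) yields

$$g(t+z)-g(t)=f'(G(t))\,\Delta(t)+O(v^{\gamma\beta}).$$

If $\gamma\le1$, then $f'\equiv0$ by convention, and (16) follows from $\|D\|_1\le2$.

Let $\gamma>1$. Since $|G(t)-G(y)|\le2L_2u$, inequality (5) allows us to replace $f'(G(t))$ by $f'(G(y))$ at a cost of $O(u^{\gamma-1}v^\beta)$. Integrating against $D(t-y)$, we obtain

$$H(y+z)-H(y)=f'(G(y))\big([D*G](y+z)-[D*G](y)\big)+O(v^{\gamma\beta}+u^{\gamma-1}v^\beta).$$

The function $D=k_u-k_{2u}$ is even and has integral zero, so it annihilates affine functions. By (4), $|D*G|\le Cu^\beta$ everywhere. This proves (16). $\square$

### A.3. Proof of Proposition 1

Since $k_{u_0}$ is even and has integral one, (6) gives, in every zone,

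$$|[k_{u_0}*g](x)-g(x)|\le Cu_0^\alpha=C\lambda. \tag{17}$$

*1°. Zone $\mathcal Z_0$.* Part (ii) is (17). If $\beta\le1$ then $s=d/\alpha$, and if $1<\beta\le\gamma$ then $s\ge d/\beta=d/\alpha$. Hence $\|k_{u_0}\|_2^2=C\lambda^{-d/\alpha}\le C\lambda^{-s}$, which is (i).

In the two remaining zones $\beta>1$, and (7) gives

$$u_0v_0^{d-1}\ge\lambda^s,\qquad\lambda^{d/\beta}\ge\lambda^s. \tag{18}$$

Choose $\theta_x\in\Theta$ within distance $h$ of $\nabla G(x)/\|\nabla G(x)\|$, and arbitrarily if $\nabla G(x)=0$. Since $h\le u_0$, condition (10) holds with $\theta=\theta_x$ for every $v\ge u_0$.

*2°. Zone $\mathcal Z_1$.* Part (i) follows from Lemma 2 and (18). Part (ii) follows from (17) and Lemma 3, since $v_0^{\gamma\beta}=\lambda$.

*3°. Zone $\mathcal Z_2$.* The numbers $(u_jv_j^{d-1})^{-1/2}$, $0\le j\le J$, form a geometric progression whose ratio differs from $1$, by (11). Their sum is thus at most a constant times the larger of the two end terms. By (13), $u_Jv_J^{d-1}\ge\lambda^{d/\beta}/2$ and $\|k_{u_J}\|_2^2\le C\lambda^{-d/\beta}$. Lemma 2 and (18) now give

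$$\|K_{\theta,\theta'}\|_2\le C\big[(u_0v_0^{d-1})^{-1/2}+\lambda^{-d/(2\beta)}\big]\le C\lambda^{-s/2},$$

which is (i).

For (ii), note that $k_{u_0}=k_{u_J}+\sum_{j<J}D_j$. Subtracting this from (12) and applying Lemma 3 to each term, we get

$$\begin{aligned}\big|[(K_{\theta_x,\theta'}-k_{u_0})*g](x)\big|&\le C\sum_{j<J}\big(v_j^{\gamma\beta}+u_j^{\gamma-1}v_j^\beta+u_j^\beta\big)\\&\le C\lambda\sum_{j<J}\big(2^{-\kappa\gamma\beta j}+2^{-(\kappa\beta-\gamma+1)j}+2^{-\beta(J-j)}\big)\le C\lambda,\end{aligned}$$

because $\kappa\beta>\gamma-1$ by (11). Together with (17), this proves (ii). $\square$

## REFERENCES

[1] Baraud, Y. and Birgé, L. (2014). Estimating composite functions by model selection. *Ann. Inst. Henri Poincaré Probab. Stat.* **50** 285–314.

[2] Bony, J.-M. (1981). Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup. (4)* **14** 209–246.

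[3] Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* **32** 552–576.

[4] Candès, E. J. and Donoho, D. L. (2004). New tight frames of curvelets and optimal representations of objects with piecewise $C^2$ singularities. *Comm. Pure Appl. Math.* **57** 219–266.

[5] Goldenshluger, A. and Lepski, O. (2008). Universal pointwise selection rule in multivariate function estimation. *Bernoulli* **14** 1150–1190.

[6] Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $L_p$-norm oracle inequalities. *Probab. Theory Related Fields* **143** 41–71.

[7] Gordon, W. J. (1971). Blending-function methods of bivariate and multivariate interpolation and approximation. *SIAM J. Numer. Anal.* **8** 158–177.

[8] Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.* **35** 2589–2619.

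[9] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, New York.

[10] Juditsky, A. B., Lepski, O. V. and Tsybakov, A. B. (2009). Nonparametric estimation of composite functions. *Ann. Statist.* **37** 1360–1404.

[11] Juditsky, A. and Nemirovski, A. (2018). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.

[12] Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* **48** 1875–1897.
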